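\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ent}{\mathsf{H}}
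\newcommand{\ent}{\mathsf{h}}
\newcommand{\MI}{\mathsf{I}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Exact Linear Degrees of Freedom of the $K$-User MISO Interference Channel with Local Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $K$-user multiple-input single-output (MISO) interference channel in which each transmitter has $n_T$ antennas and knows only its outgoing channels. With global channel knowledge, linear interference alignment achieves $Kn_T/(n_T+1)$ degrees of freedom (DoF) for $K>n_T$. We determine exactly what linear precoding achieves when the precoder of each slot is a function of the local channels in that slot, for any number of users and any symbol extension. The answer is $\min\{K,n_T\}$ if $n_T\ge2$, and $6/5$ if $n_T=1$ and $K\ge3$. Hence, with two or more antennas, zero-forcing beamforming is DoF-optimal in this class, and the alignment gain disappears entirely. Rate splitting with successive interference cancellation does not recover any of it. For three single-antenna links in fast fading, we remove all restrictions on the scheme. We find the DoF region of arbitrary codes with noncausal local channel knowledge, and show that the sum DoF is exactly $6/5$.
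\end{abstract}

\section{Introduction}

We consider $K$ transmitter (TX) -- receiver (RX) pairs, or links, that share a frequency band. Every TX has $n_T$ antennas and every RX has one, so the system is a multiple-input single-output (MISO) interference channel (IC). Each TX has perfect \emph{local} channel state information (CSI). That is, it knows the channels from its own antennas to all RXs, but not the channels of the other TXs. This is the knowledge that a TX can collect from pilots or feedback without talking to the other TXs, and it is the usual assumption in coordinated beamforming.

The objective of this paper is to find out whether anything better than beamforming can be done with this knowledge. We measure performance by the degrees of freedom (DoF), i.e., by the slope of the sum rate against the logarithm of the power.

The rates that beamforming achieves are well understood. When the RXs treat interference as noise, a single stream per TX suffices \cite{Shang}, and each Pareto-optimal beamforming vector is described by the local channels and a few real parameters \cite{Jorswieck,Mochaourab}. RXs capable of successive interference cancellation (SIC) were studied in \cite{Ho}. Lindblom, Karipidis, and Larsson \cite{Lindblom} computed the resulting two-user Pareto boundary efficiently. They pointed out that their methods do not seem to carry over to $K$ users, where the number of decoding orders grows very quickly. All these works optimize within a given family of one-slot strategies. They do not say how much is lost by staying in that family.

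With global CSI and channels that vary over time or frequency, the loss is large. Zero-forcing (ZF) beamforming gives $n_T$ DoF, whereas interference alignment gives $Kn_T/(n_T+1)$ DoF for $K>n_T$ \cite{CJ,GJ}. At the other extreme, if the TXs know all channels only to finite precision, the DoF collapse to one \cite{DJ}. Local CSI lies between these cases, and neither result settles it. Lee, Tandon, and Heath \cite{LTH} showed that some alignment survives, by achieving $6/5$ DoF with three single-antenna links. De Kerret and Gesbert \cite{deKerret} identified patterns of incomplete CSI under which spatial alignment remains feasible. We are not aware of a published converse for the fully connected IC with local CSI and symbol extensions that improves on the one for global CSI, which grows linearly in $K$.

Converses for linear schemes are known under other constraints, e.g., delayed CSI \cite{Lashgari}, limited channel diversity \cite{LiOzgur}, and reconfigurable receive antennas without CSI at the TXs \cite{Wang,Yang}. The value $6/5$ also appears in \cite{Wang}, for that different model. The difficulty here is that each TX knows $K$ channel vectors exactly and may use them in an arbitrary way, over arbitrarily many slots.

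\subsection{Contributions and Organization}

Sec.~\ref{sec:model} describes the system. Sec.~\ref{sec:ach} defines the class of linear schemes and gives the two schemes that turn out to be optimal. The converses follow in Secs.~\ref{sec:lin} and~\ref{sec:three}:

1) In Sec.~\ref{sec:lin}, we treat any number of links and any symbol extension. The precoder of each slot is an arbitrary function of the local channels in that slot. We prove that the sum DoF is exactly
\[
\begin{cases}
\min\{K,n_T\}, & n_T\ge2,\\
6/5, & n_T=1,\ K\ge3.
\end{cases}
\]
With global CSI, the same class attains $Kn_T/(n_T+1)$. The main step is to replace one crosstalk channel in one slot by another value. Only one TX reacts, so the RXs that cancel interference in both situations must have learned something about the symbols of that TX alone. This uses up their signal space. We also show that rate splitting with SIC obeys the same bound, whatever the decoding orders.

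2) In Sec.~\ref{sec:three}, we treat three single-antenna links in fast fading. Here the codes are arbitrary, and each TX knows its local channels for the whole block in advance. We determine the DoF region and find that the sum DoF is $6/5$. The value achieved in \cite{LTH} is thus the information-theoretic limit in this setting.

Sec.~\ref{sec:ill} illustrates the results. Sec.~\ref{sec:concl} concludes and states what the converses do not cover.

\subsection{Notation}

Vectors and matrices are set in boldface, and $(\cdot)^H$ is the conjugate transpose. We write $[n]\triangleq\{1,\dots,n\}$. Entropy, differential entropy, and mutual information are denoted by $\Ent$, $\ent$, and $\MI$, and logarithms are to base two. The floor $\lfloor z\rfloor$ of a complex number is taken separately in the real and imaginary parts.

\section{System Model}
\label{sec:model}

Transmission takes place over $n$ slots, which may be time instants or subcarriers. In slot $t$, RX$_i$ observes
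\begin{equation}
y_i(t)=\sum_{l=1}^K\bh_{li}^H(t)\,\bx_l(t)+e_i(t).
\end{equation}
Here $\bh_{li}(t)\in\bbC^{n_T}$ is the channel from TX$_l$ to RX$_i$, $\bx_l(t)$ is the signal of TX$_l$, and $e_i(t)\sim\mathcal{CN}(0,1)$ is white noise. RX$_i$ wants the message of TX$_i$. The \emph{local channels} of TX$_l$ in slot $t$ are
\[
\bH_l(t)\triangleq\big(\bh_{l1}(t),\dots,\bh_{lK}(t)\big).
\]
We write $\bH_l$ for their collection over all slots, and $\bH\triangleq(\bH_1,\dots,\bH_K)$. The RXs know $\bH$.

Unless we say otherwise, we assume only that $\bH$ has a joint density. The channels may be correlated across antennas, links, and slots. ``Almost every'' refers to Lebesgue measure.

\section{Achievable Degrees of Freedom with Local CSI}
\label{sec:ach}

In this section, we define the schemes and the figure of merit, and give the lower bounds.

\begin{definition}\label{def:lin}
In a \emph{linear scheme with instantaneous local CSI}, TX$_l$ has a symbol vector $\bs_l\in\bbC^{m_l}$ and sends
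\[
\bx_l(t)=\bW_l(t)\,\bs_l,\qquad t\in[n].
\]
The $n_T\times m_l$ matrix $\bW_l(t)$ is a measurable function of $\bH_l(t)$. This function may be different for each $l$ and $t$, and the numbers $n,m_1,\dots,m_K$ are arbitrary.
\end{definition}

It is convenient to describe signals as linear forms in the symbols. Let $\cF_l\triangleq\bbC^{1\times m_l}$ be the space of forms in $\bs_l$, and let $\cF\triangleq\cF_1\oplus\dots\oplus\cF_K$. The rows of $\bW_l(t)$ lie in $\cF_l$. The interference at RX$_i$ in slot $t$ is the form
\begin{equation}
z_i(t)\triangleq\sum_{l\ne i}\bh_{li}^H(t)\bW_l(t)\in\cF,
\end{equation}
and the noiseless output is $r_i(t)\triangleq\bh_{ii}^H(t)\bW_i(t)+z_i(t)$. The number of interference-free dimensions of link $i$ is
\begin{equation}
k_i\triangleq\dim\big(\cF_i\cap\spn\{r_i(t):t\in[n]\}\big).
\end{equation}
Equivalently, $k_i$ is the rank of everything that RX$_i$ receives minus the rank of its interference.

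\begin{definition}
The \emph{linear sum DoF} $D_{\rm lin}$ is the supremum of $\bbE[k_1+\dots+k_K]/n$ over all schemes of Def.~\ref{def:lin}.
\end{definition}

\textbf{ZF beamforming:} Let $\min\{K,n_T\}$ TXs be active. Each sends one symbol along a vector orthogonal to its channels to the other active RXs. This gives $D_{\rm lin}\ge\min\{K,n_T\}$.

\textbf{Alignment at one RX per symbol:} Let $n_T=1$, activate three links, and take $n=5$. The following is a variant of the scheme of \cite{LTH} that needs no past CSI. We write $h_{li}$ for the scalar $\bh_{li}^H$. TX$_l$ has one symbol $s_{li}$ for each $i\in[3]\setminus\{l\}$, both intended for RX$_l$, and sends
\begin{equation}\label{eq:five}
x_l(t)=\sum_{i\ne l}\frac{s_{li}}{h_{li}(t)}.
\end{equation}
RX$_1$ then observes the five unknowns $s_{21}+s_{31}$, $s_{12}$, $s_{13}$, $s_{23}$, $s_{32}$, with coefficients
\[
1,\quad\frac{h_{11}(t)}{h_{12}(t)},\quad\frac{h_{11}(t)}{h_{13}(t)},\quad\frac{h_{21}(t)}{h_{23}(t)},\quad\frac{h_{31}(t)}{h_{32}(t)}.
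\]
The four ratios can take arbitrary nonzero values in each slot. The determinant of the $5\times5$ system is therefore a nonzero rational function of the channels, and it is nonzero almost surely. By symmetry, $k_1=k_2=k_3=2$, so $D_{\rm lin}\ge6/5$. To keep the power finite, a TX can stay silent when a crosstalk gain is below a threshold. The loss vanishes with the threshold.

\textbf{Global CSI:} The monomial precoders of \cite{CJ}, used on every transmit antenna, depend in slot $t$ only on the channels of slot $t$. They approach the optimum $Kn_T/(n_T+1)$ for $K>n_T$ \cite{GJ}. Thus the only feature of Def.~\ref{def:lin} that they violate is that TX$_l$ sees $\bH_l(t)$ alone.

\section{Any Number of Links with Linear Precoding}
\label{sec:lin}

In this section, we show that the two local schemes of Sec.~\ref{sec:ach} are optimal. We fix a scheme and put
\begin{equation}
\lambda\triangleq\begin{cases}n_T,&n_T\ge2,\\6/5,&n_T=1.\end{cases}
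\end{equation}
The goal is to prove that $\sum_ik_i\le\lambda n$ for almost every $\bH$.

\subsection{Removing the Slots That Carry Few Forms}

For $T\subseteq[n]$, let $\cX_l(T)\subseteq\cF_l$ be the span of the rows of $\bW_l(t)$, $t\in T$, and let $\cX(T)\triangleq\bigoplus_l\cX_l(T)$. As in the principal partition of a polymatroid \cite{Fujishige}, we choose a set $S\subseteq[n]$ that minimizes $\dim\cX(S)-\lambda|S|$. Comparing $S$ with the empty set gives
\begin{equation}\label{eq:light}
\dim\cX(S)\le\lambda|S|.
\end{equation}

From here to the end of the proof of Lem.~\ref{lem:count}, \emph{forms are taken modulo $\cX(S)$}, and we keep the same symbols for them. Since $\cX(S)$ is a direct sum over the TXs, the quotient is again a direct sum of $K$ spaces $\cF_l$. Comparing $S$ with $S\cup T$ gives, in the quotient,
\begin{equation}\label{eq:heavy}
\dim\cX(T)\ge\lambda|T|\quad\text{for all }T\subseteq[n]\setminus S.
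\end{equation}

Consider the vectors $\bc=(c_t)_{t\notin S}$ that cancel the interference at RX$_i$, i.e., that satisfy $\sum_{t\notin S}c_tz_i(t)=0$. Let $T_i$ be the union of their supports. By construction,
\begin{equation}\label{eq:dep}
z_i(t)\in\spn\{z_i(t'):t'\in T_i\setminus\{t\}\}\quad\text{for all }t\in T_i.
\end{equation}
We define
\begin{align*}
\cZ_i&\triangleq\spn\{z_i(t):t\in T_i\},&\cE_{il}&\triangleq\cZ_i\cap\cF_l,\\
A_t&\triangleq\{i:t\in T_i\},&N_t&\triangleq|A_t|.
\end{align*}
Thus $A_t$ is the set of RXs that can use slot $t$ to cancel interference. The space $\cE_{il}$ consists of the forms of TX$_l$ that can be isolated from the interference at RX$_i$. Note that $\cE_{ii}=\{0\}$.

\begin{lemma}\label{lem:reduce}
We have
\begin{equation}\label{eq:reduce}
\sum_{i=1}^Kk_i\le\lambda|S|+\sum_{t\notin S}N_t-\sum_{i=1}^K\dim\cZ_i.
\end{equation}
\end{lemma}
\begin{IEEEproof}
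A form counted by $k_i$ is a combination of the $r_i(t)$ in which the interference cancels. Modulo $\cX(S)$, the slots in $S$ drop out, and the form equals $\sum_{t\notin S}c_t\bh_{ii}^H(t)\bW_i(t)$ for a cancelling vector $\bc$. The cancelling vectors form a space of dimension $|T_i|-\dim\cZ_i$. Hence $k_i$ is at most this number plus the dimension that $\cF_i$ lost in passing to the quotient. The lost dimensions add up to at most $\lambda|S|$ by \eqref{eq:light}, and $\sum_i|T_i|=\sum_{t\notin S}N_t$.
\end{IEEEproof}

It remains to show that the spaces $\cZ_i$ are large.

\subsection{Replacing One Crosstalk Channel}

In this subsection, we consider one slot $t\notin S$ and one TX$_l$, and abbreviate
\[
\bh_j\triangleq\bh_{lj}(t),\qquad\bW\triangleq\bW_l(t),\qquad B\triangleq A_t\setminus\{l\}.
\]
The next lemma is the only place where the restriction on the CSI is used.

\begin{lemma}\label{lem:replace}
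For almost every $\bH$, the following holds for all $t\notin S$ and all $l$.

a) Any $n_T$ or fewer of the vectors $\bh_j$ are linearly independent.

b) For each $i\in B$ there are $n_T$ pairs $(\bg,\bD)$, where $\bg\in\bbC^{n_T}$ is nonzero and $\bD$ has $n_T$ rows in $\cF_l$. The $n_T$ vectors $\bh_i-\bg$ form a basis of $\bbC^{n_T}$, and every pair satisfies
\begin{align}
\bh_j^H\bD&\in\cE_{jl},\qquad j\in B\setminus\{i\},\label{eq:others}\\
(\bh_i-\bg)^H\bW+\bg^H\bD&\in\cE_{il}.\label{eq:self}
\end{align}
\end{lemma}
\begin{IEEEproof}
Part a) fails only on a null set.

For b), first regard $S,T_1,\dots,T_K$ and $t\notin S$ as fixed. Let $\Omega$ be the set of channels $\bH$ for which the inclusion in \eqref{eq:dep} holds, modulo $\cX(S)$, in slot $t$ at every RX$_j$ with $t\in T_j$. This set is defined by rank conditions and is measurable. For $i\ne l$, consider the sections of $\Omega$ obtained by varying $\bh_{li}(t)$ and keeping all other channels fixed. By Fubini's theorem, the points of $\Omega$ whose section has measure zero form a null set. There are finitely many choices of $S,T_1,\dots,T_K,t,l,i$, and we discard all the corresponding null sets.

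Now let $S,T_1,\dots,T_K$ be the sets that belong to the actual channel $\bH$. Then $\bH\in\Omega$, so its section has positive measure and lies in no affine hyperplane. The section therefore contains $n_T$ nonzero vectors $\bg$ such that the $\bh_i-\bg$ form a basis.

Replace $\bh_{li}(t)$ by one of these vectors $\bg$. By Def.~\ref{def:lin}, the only precoder that changes is $\bW$, say to $\bW'$. In particular, $\cX(S)$ is unchanged, and so is $z_j(t')$ for all $j$ and all $t'\ne t$. For $j\in B$, both the old and the new value of $z_j(t)$ lie in the span of the $z_j(t')$ with $t'\in T_j\setminus\{t\}$. Their difference is therefore in $\cZ_j$.

With $\bD\triangleq\bW-\bW'$, this difference is $\bh_j^H\bD$ for $j\ne i$, and it is $\bh_i^H\bW-\bg^H\bW'$ for $j=i$. In both cases it is a form of TX$_l$ alone. This proves \eqref{eq:others} and \eqref{eq:self}.
\end{IEEEproof}

From now on, $\bH$ is a channel for which Lem.~\ref{lem:replace} holds. We use the lemma to show that a TX which faces more than $n_T$ RXs in a slot reveals its forms to them.

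\begin{lemma}\label{lem:grow}
Suppose that $q\triangleq|B|\ge n_T+1$. For every subspace $\cU\subseteq\cF_l$ there is a subspace $\cU'$ with $\cU+\cX_l(\{t\})\subseteq\cU'\subseteq\cF_l$ and
\begin{multline}\label{eq:grow}
\sum_{j\in B}\big[\dim(\cE_{jl}\cap\cU')-\dim(\cE_{jl}\cap\cU)\big]\\
\ge\frac{q-1}{n_T}\,(\dim\cU'-\dim\cU).
\end{multline}
If $n_T=1$, then in addition
\begin{equation}\label{eq:all}
\cU'=\cU+(\cE_{jl}\cap\cU')+\spn\{\bh_j^H\bW\}\quad\text{for all }j\in B.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We enlarge $\cU$ in steps and verify \eqref{eq:grow} for each step. The inequalities then add up.

First, we add the rows of the matrices $\bD$ of Lem.~\ref{lem:replace}, one matrix at a time, for all $i\in B$. Suppose that a matrix $\bD$ belonging to $i$ raises the dimension by $\rho$, where $1\le\rho\le n_T$. The vectors $\bh$ for which $\bh^H\bD$ was already in the space form a subspace of dimension $n_T-\rho$. By Lem.~\ref{lem:replace} a), this subspace contains at most $n_T-\rho$ of the $\bh_j$. By \eqref{eq:others}, the intersection with $\cE_{jl}$ therefore grows for at least $q-1-n_T+\rho$ indices $j$. This is enough, because
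\[
q-1-n_T+\rho-\frac{q-1}{n_T}\rho=(q-1-n_T)\Big(1-\frac{\rho}{n_T}\Big)\ge0.
\]

Second, we add the rows of $\bW$ and call the result $\cU'$. For each $i\in B$, the $n_T$ forms in \eqref{eq:self} lie in $\cE_{il}\cap\cU'$. Modulo the rows of the matrices $\bD$, they span the rows of $\bW$. In this step, each of the $q$ intersections therefore grows as much as the space itself. This proves \eqref{eq:grow}.

Let $n_T=1$ and $j\in B$. The form $\bW$ is a multiple of $\bh_j^H\bW$. A form $\bD$ that belongs to $i\ne j$ lies in $\cE_{jl}\cap\cU'$ by \eqref{eq:others}. The form $\bD$ that belongs to $j$ lies in $(\cE_{jl}\cap\cU')+\spn\{\bW\}$ by \eqref{eq:self}, since $\bg\ne0$. This proves \eqref{eq:all}.
\end{IEEEproof}

\subsection{Counting the Interference Dimensions}

We now combine the contributions of all slots and TXs. The slots are processed in decreasing order of $N_t$, so that each form is charged to the most crowded slot in which it appears.

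\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:count}
\sum_{i=1}^K\dim\cZ_i\ge\sum_{t\notin S:\,N_t>n_T}(N_t-\lambda).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For each $l$ we grow a subspace $\cU_l\subseteq\cF_l$, starting from $\{0\}$. For $N=K,K-1,\dots,n_T+1$ in turn, we make two passes:
\begin{itemize}
\item The first pass visits the slots with $N_t=N$ and $l\notin A_t$. In these slots, $|B|=N$.
\item The second pass visits the slots with $N_t=N$ and $l\in A_t$. In these slots, $|B|=N-1$.
\end{itemize}
In a slot with $|B|\ge n_T+1$, we enlarge $\cU_l$ by Lem.~\ref{lem:grow}. Otherwise $|B|=n_T$, and we just add $\cX_l(\{t\})$. If $n_T=1$, then \eqref{eq:all} holds in this case too.

Fix $N$ and one of its two passes. Let $\cU_l^-$ and $\cU_l^+$ be the space of TX$_l$ before and after the pass, and let $\cU^\pm\triangleq\bigoplus_l\cU_l^\pm$. Define
\begin{align*}
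u_l&\triangleq\dim\cU_l^+-\dim\cU_l^-,\\
a_{il}&\triangleq\dim(\cE_{il}\cap\cU_l^+)-\dim(\cE_{il}\cap\cU_l^-),\\
v_i&\triangleq\dim(\cZ_i\cap\cU^+)-\dim(\cZ_i\cap\cU^-).
\end{align*}
We claim that
\begin{equation}\label{eq:pass}
\sum_iv_i\ge\frac{N-\lambda}{\lambda}\sum_lu_l.
\end{equation}
The number $v_i$ is the dimension of the image of $\cZ_i\cap\cU^+$ in $\cU^+/\cU^-$. This image contains the direct sum, over $l$, of the images of $\cE_{il}\cap\cU_l^+$. Hence $v_i\ge\sum_la_{il}$.

\emph{First pass.} Lem.~\ref{lem:grow} gives $\sum_ia_{il}\ge(N-1)u_l/n_T$. This implies \eqref{eq:pass}, since $\lambda\ge n_T\ge1$.

\emph{Second pass, $n_T\ge2$ and $N\ge n_T+2$.} Lem.~\ref{lem:grow} gives $\sum_ia_{il}\ge(N-2)u_l/n_T$. This implies \eqref{eq:pass}, since $\lambda=n_T\ge2$.

\emph{Second pass, remaining cases.} Here we must also count interference that cannot be attributed to a single TX. Put $q\triangleq N-1$ and $\cV_{il}\triangleq\cU_l^-+(\cE_{il}\cap\cU_l^+)$. For $i\ne l$, let
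\[
\cJ_{il}\triangleq\cV_{il}+\spn\{\bh_{li}^H(t)\bW_l(t):N_t=N,\ i,l\in A_t\},
\]
and let $\cJ_{ii}\triangleq\cV_{ii}$. Put $b_{il}\triangleq\dim\cJ_{il}-\dim\cU_l^-$, so that $\dim(\cJ_{il}/\cV_{il})=b_{il}-a_{il}$.

Consider the forms $z_i(t)$ with $t\in T_i$ and $N_t=N$. They lie in $\cZ_i\cap\cU^+$. Their components with $l\notin A_t$ were absorbed into $\cU_l^-$ in the first pass. Hence, modulo $\bigoplus_l\cV_{il}$, each of them has at most $q$ nonzero components, one for each $l\in A_t\setminus\{i\}$.

Choose $\nu$ of these forms that make a basis of their span modulo $\bigoplus_l\cV_{il}$. Then $v_i\ge\sum_la_{il}+\nu$. For each $l$, the $l$th components of the chosen forms span $\cJ_{il}/\cV_{il}$. Counting nonzero components gives $\sum_l(b_{il}-a_{il})\le q\nu$. Therefore
\begin{equation}\label{eq:credit}
v_i\ge\Big(1-\frac1q\Big)\sum_la_{il}+\frac1q\sum_lb_{il}.
\end{equation}

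Suppose that $n_T\ge2$ and $q=n_T$. In each slot of the pass, the $n_T$ forms $\bh_j^H\bW$, $j\in B$, span $\cX_l(\{t\})$ by Lem.~\ref{lem:replace} a). Thus the spaces $\cJ_{il}$, $i\in[K]$, together span $\cU_l^+$, and $\sum_ib_{il}\ge u_l$. Now \eqref{eq:credit} gives \eqref{eq:pass}, since $(N-\lambda)/\lambda=1/q$.

Suppose finally that $n_T=1$. Then $\sum_ia_{il}\ge(q-1)u_l$, by Lem.~\ref{lem:grow} if $q\ge2$ and trivially if $q=1$. By \eqref{eq:all}, the whole increase of $\cU_l$ in a slot is covered by $\cJ_{il}$ for each of the $q$ indices $i\in B$. Hence $\sum_ib_{il}\ge qu_l$, and \eqref{eq:credit} gives
\[
\sum_iv_i\ge\Big(q-1+\frac1q\Big)\sum_lu_l.
\]
This implies \eqref{eq:pass}, because $q$ is a positive integer and
\begin{equation}\label{eq:sixfifths}
q-1+\frac1q-\frac{q+1-6/5}{6/5}=\frac{(q-2)(q-3)}{6q}\ge0.
\end{equation}

We have proved \eqref{eq:pass} for all passes. Let $u(N)$ be the total increase of $\sum_l\dim\cU_l$ in the two passes for $N$. The numbers $v_i$ telescope, so
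\begin{equation}\label{eq:tele}
\sum_i\dim\cZ_i\ge\sum_{N>n_T}\frac{N-\lambda}{\lambda}\,u(N).
\end{equation}
After the passes for $N$, the space $\bigoplus_l\cU_l$ contains $\cX(\{t\notin S:N_t\ge N\})$. By \eqref{eq:heavy},
\[
\sum_{N'\ge N}u(N')\ge\lambda\,\big|\{t\notin S:N_t\ge N\}\big|.
\]
The weights $N-\lambda$ are positive and increasing for $N>n_T$. Summation by parts therefore turns \eqref{eq:tele} into \eqref{eq:count}.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:lin}
Every linear scheme with instantaneous local CSI satisfies $\sum_ik_i\le\lambda n$ for almost every $\bH$. Consequently,
\begin{equation}
D_{\rm lin}=\begin{cases}\min\{K,n_T\},&n_T\ge2,\\6/5,&n_T=1,\ K\ge3.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Insert \eqref{eq:count} into \eqref{eq:reduce}. A slot $t\notin S$ then contributes $\lambda$ if $N_t>n_T$, and $N_t\le n_T\le\lambda$ otherwise. Hence $\sum_ik_i\le\lambda n$. Also $k_i\le n$ for each $i$. The schemes of Sec.~\ref{sec:ach} attain these bounds.
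\end{IEEEproof}

For $n_T\ge2$, the theorem determines the whole Pareto boundary at the DoF level. The DoF $d_i\triangleq\bbE[k_i]/n$ of the links satisfy $0\le d_i\le1$ and $\sum_id_i\le n_T$. Every vertex of this polytope is attained by ZF beamforming among at most $n_T$ links, and time sharing gives the rest.

The bound also survives two kinds of additional CSI. First, all TXs may know all direct channels in all slots, because Lem.~\ref{lem:replace} replaces only crosstalk channels. Second, the scheme may be selected from a countable family by an arbitrary function of $\bH$, because a countable union of null sets is null. Centralized scheduling and the exchange of quantized CSI are of this kind.

\subsection{RXs Capable of SIC}

So far, the RXs have only projected the interference away. We now let them decode it, as in \cite{Ho,Lindblom}.

Take a scheme of Def.~\ref{def:lin} with finite average power, and repeat it over independent, identically distributed blocks of $n$ slots. Assume that the channels have finite second moments. Each TX partitions its symbols into any number of layers. Each layer carries an independent message, with a Gaussian codebook of symbol power $P$ that spans many blocks. Each RX decodes a sequence of layers that includes all its own, cancels them one by one, and treats the undecoded layers as noise.

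\begin{proposition}\label{prop:sic}
For any layers and any decoding orders, the sum DoF of such a scheme, as $P\to\infty$, is at most $\lambda$.
\end{proposition}
\begin{IEEEproof}
Consider one decoding step at one RX. Let $\bA$ be the effective $n$-row channel matrix of the layer being decoded, and let $\bB$ be that of the other layers not yet decoded. The rate of the layer per block is at most
\[
\bbE\log\frac{\det\big(\bI+P(\bA\bA^H+\bB\bB^H)\big)}{\det(\bI+P\bB\bB^H)}.
\]
The logarithm lies between $0$ and $n\log(1+P\|\bA\|^2)$. By dominated convergence, the DoF $\delta$ of the layer per block is at most $\bbE[\rank[\bA\ \bB]-\rank\bB]$.

We construct a linear scheme over $L$ blocks. Fix $\epsilon>0$. The symbols of each layer in all $L$ blocks are replaced by $\bGam\bu$, where $\bu$ consists of $\max\{0,\lfloor L(\delta-\epsilon)\rfloor\}$ new symbols. The matrix $\bGam$ has independent Gaussian entries and is drawn independently of the channels.

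By the law of large numbers, with probability tending to one, the rank increment over the $L$ blocks is at least the length of $\bu$ in every decoding step of every RX. On this event, for almost every $\bGam$, the map from $\bu$ to the output modulo the undecoded layers is injective. Each RX can then recover its sequence of vectors $\bu$ by linear operations.

For large $L$, some fixed choice of the matrices $\bGam$ therefore gives a scheme of Def.~\ref{def:lin} in which all new symbols are recovered with positive probability. By Th.~\ref{thm:lin}, their number is at most $\lambda Ln$. Divide by $Ln$, let $L\to\infty$, and then let $\epsilon\to0$.
\end{IEEEproof}

\section{Three Links with Arbitrary Codes}
\label{sec:three}

In this section, we drop all restrictions on the scheme for $K=3$ and $n_T=1$. We write $h_{li}(t)$ for the scalar $\bh_{li}^H(t)$ and assume that these gains are independent and $\mathcal{CN}(0,1)$. TX$_l$ has a uniformly distributed message $M_l$ of rate $R_l$. Its codeword is an arbitrary measurable function of $M_l$ and the entire sequence $\bH_l$, with average power at most $P$. Rates are achievable if the average error probability can be made to vanish as $n\to\infty$. The DoF region is the closure of the set of limits of $(R_1,R_2,R_3)/\log P$ as $P\to\infty$.

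We use the discretization and the basic estimate of \cite{DJ}: two codewords far apart can have the same image only for a narrow range of channel values. We apply this estimate to conditionally independent copies, a standard device in entropy sumset theory \cite{Tao}.

Throughout, $P$ is large, and $n$ is large enough for the Fano terms to be at most $n$. The constants in $\cO(\cdot)$, and the constants $C$, do not depend on $n$, $P$, or the code. We write $\eta$ for any term that is $\cO(n\log\log P)$. A random Gaussian integer $z$ satisfies the standard bounds
\begin{align}
\Ent(z)&\le\log(1+\bbE|z|^2)+C,\label{eq:F2}\\
\Ent(z)&\le C\big(1+\bbE\log(1+|z|)\big).\label{eq:F1}
\end{align}

\subsection{Discrete Model}

Define, slot by slot,
\[
X_l\triangleq\lfloor x_l\rfloor,\qquad S_{li}\triangleq\lfloor h_{li}X_l\rfloor,\qquad Y_i\triangleq S_{1i}+S_{2i}+S_{3i}.
\]
Symbols without a slot index denote sequences of length $n$. Given $\bH$, the sequences $X_1,X_2,X_3$ are independent.

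The entries of $y_i-Y_i$ have bounded second moments, so
\[
\MI(M_i;y_i|Y_i,\bH)\le\ent(y_i-Y_i)-\ent(e_i)=\cO(n).
\]
Fano's inequality then gives
\begin{equation}\label{eq:fano}
nR_i\le\MI(X_i;Y_i|\bH)+\cO(n).
\end{equation}
Since $X_i$ is a function of $M_i$ and $\bH_i$, we have $\Ent(X_i|\bH)\le nR_i$. It follows that
\begin{equation}\label{eq:dec}
\Ent(X_i|\bH)\ge nR_i-\cO(n),\qquad\Ent(X_i|Y_i,\bH)=\cO(n).
\end{equation}

Next, $\bbE[|Y_i(t)|^2\,|\,\bH]$ is at most
\[
C\Big(1+\sum_l|h_{li}(t)|^2\Big)\Big(1+\sum_l\bbE\big[|X_l(t)|^2\,\big|\,\bH\big]\Big).
\]
Applying \eqref{eq:F2} conditionally on $\bH$ and using Jensen's inequality, we get
\begin{equation}\label{eq:out}
\Ent(Y_i|\bH)\le n\log P+\cO(n).
\end{equation}
Finally, $X_l-\lfloor S_{li}/h_{li}\rfloor$ has entries of size at most $C(1+1/|h_{li}(t)|)$. By \eqref{eq:F1},
\begin{equation}\label{eq:inv}
\Ent(X_l|S_{li},\bH_l)=\cO(n).
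\end{equation}

A \emph{level sequence} $\gamma$ is a random sequence of $n$ nonnegative integers with $\bbE|\gamma|=\cO(n\log P)$, where $|\gamma|\triangleq2\sum_t\gamma_t$. It may depend on all the other variables. We have
\[
\Ent(\gamma)\le\sum_t\log\big(e(1+\bbE\gamma_t)\big)\le\eta.
\]
Let $[X]_\gamma$ be the sequence with entries $\lfloor X(t)/2^{\gamma_t}\rfloor$, and put $\bG\triangleq(\bH_2,\bH_3)$.

\subsection{Converse}

We first show that TX$_2$ and TX$_3$ together cannot overfill the digits below any level. The reason is that RX$_2$ has to separate their signals.

\begin{lemma}\label{lem:hall}
For every level sequence $\gamma$,
\begin{equation}\label{eq:hall}
\sum_{l=2}^3\Ent(X_l|[X_l]_\gamma,\gamma,\bG)\le\bbE|\gamma|+\eta.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $U\triangleq S_{22}+S_{32}$. The triple $(X_2,U,\bG)$ is independent of $(S_{12},\bH_1)$, and $Y_2=U+S_{12}$. By \eqref{eq:dec},
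\[
\Ent(X_2|U,\bG)\le\Ent(X_2|Y_2,\bH)=\cO(n).
\]
Given $X_2$, $U$, and $\bG$, we know $S_{32}$. So \eqref{eq:inv} yields $\Ent(X_2,X_3|U,\bG)=\cO(n)$.

Let $Q\triangleq([X_2]_\gamma,[X_3]_\gamma)$. Given $(Q,\gamma,\bG)$, the entry $U(t)$ takes at most $C4^{\gamma_t}(1+|h_{22}(t)|+|h_{32}(t)|)^2$ values. Therefore
\begin{equation}\label{eq:joint}
\Ent(X_2,X_3|Q,\gamma,\bG)\le\bbE|\gamma|+\cO(n).
\end{equation}
Since $X_2$ and $X_3$ are independent given $\bG$, the left-hand side of \eqref{eq:hall} is
\begin{align*}
&\sum_{l=2}^3\big[\Ent(X_l|\gamma,\bG)-\Ent([X_l]_\gamma|\gamma,\bG)\big]\\
&\qquad\le\Ent(X_2,X_3|\bG)-\Ent(Q|\gamma,\bG)\\
&\qquad\le\Ent(\gamma)+\Ent(X_2,X_3|Q,\gamma,\bG).
\end{align*}
Now use \eqref{eq:joint}.
\end{IEEEproof}

Let $Z_2\triangleq S_{12}+S_{32}$ and $Z_3\triangleq S_{13}+S_{23}$ be the interference at RX$_2$ and RX$_3$. The next lemma says that TX$_1$ cannot hide any part of its signal at both of these RXs.

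\begin{lemma}\label{lem:decode}
$\Ent(X_1|Z_2,Z_3,\bH)\le\eta$.
\end{lemma}
\begin{IEEEproof}
Let $(X_1',X_2',X_3')$ be a conditionally independent copy of $(X_1,X_2,X_3)$ given $(Z_2,Z_3,\bH)$, and put $\Delta\triangleq X_1-X_1'$. Both triples produce the same $Z_2$ and $Z_3$. Hence, in every slot,
\begin{equation}\label{eq:collide}
\begin{aligned}
|h_{12}\Delta+h_{32}(X_3-X_3')|&\le C,\\
|h_{13}\Delta+h_{23}(X_2-X_2')|&\le C.
\end{aligned}
\end{equation}
Let $\gamma_t$ be the least nonnegative integer with $|\Delta(t)|\le2^{\gamma_t}$. By the power constraint, $\gamma$ is a level sequence. Define
\[
V\triangleq(\Delta,X_2,X_3),\qquad V'\triangleq(X_2',X_3',\bG).
\]
The primed triple has the same joint law with $\bH$ as the original one. Since the CSI is local, $V'$ is independent of $\bH_1$. We bound $\MI(\bH_1;V|V')$ in two ways.

\emph{Lower bound.} If $\gamma_t\ge1$, then $|\Delta(t)|>2^{\gamma_t-1}$. By \eqref{eq:collide}, the pair $(V,V')$ then gives an estimate $\hat h(t)$ of $h_{12}(t)$ with error at most $2C2^{-\gamma_t}$. If $\gamma_t=0$, put $\hat h(t)=0$. The variable $2^{\gamma_t}(h_{12}(t)-\hat h(t))$ has bounded second moment, so
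\[
\ent(h_{12}(t)|V,V')\le\cO(1)-2\,\bbE\gamma_t.
\]
The same holds for $h_{13}(t)$, while $\ent(h_{11}(t)|V,V')\le\cO(1)$. Since $\ent(\bH_1|V')=\ent(\bH_1)\ge0$, we obtain
\begin{equation}\label{eq:lower}
\MI(\bH_1;V|V')\ge2\,\bbE|\gamma|-\cO(n).
\end{equation}

\emph{Upper bound.} We have $\Ent(\Delta|\gamma)\le\bbE|\gamma|+\cO(n)$. By \eqref{eq:collide}, the entries of $[X_3]_\gamma-[X_3']_\gamma$ have size at most
\[
C\Big(1+\frac{1+|h_{12}(t)|}{|h_{32}(t)|}\Big).
\]
By \eqref{eq:F1}, this sequence has entropy $\cO(n)$. The same holds for $[X_2]_\gamma-[X_2']_\gamma$. Using Lem.~\ref{lem:hall}, we get
\begin{align}
\Ent(V|V')&\le\Ent(\gamma)+\Ent(\Delta|\gamma)\nonumber\\
&\quad+\sum_{l=2}^3\Ent(X_l|[X_l]_\gamma,\gamma,\bG)+\cO(n)\nonumber\\
&\le2\,\bbE|\gamma|+\eta.\label{eq:upper}
\end{align}

Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives $\Ent(V|V',\bH_1)\le\eta$. On the other hand,
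\[
\Ent(V|V',\bH_1)\ge\Ent(X_1|X_1',X_2',X_3',\bH).
\]
The right-hand side equals $\Ent(X_1|Z_2,Z_3,\bH)$, because the primed triple and $\bH$ determine $(Z_2,Z_3)$, and the two triples are conditionally independent.
\end{IEEEproof}

\begin{theorem}\label{thm:three}
In the model of this section, all achievable rates satisfy
\begin{equation}\label{eq:rates}
R_i+2R_j+2R_k\le2\log P+\cO(\log\log P)
\end{equation}
for $\{i,j,k\}=\{1,2,3\}$. The DoF region consists of the nonnegative triples with $d_i+2d_j+2d_k\le2$ for all such $i,j,k$. In particular, the sum DoF is $6/5$.
\end{theorem}
\begin{IEEEproof}
Given $X_1$ and $\bH$, the sequences $Z_2$ and $Z_3$ are independent. By \eqref{eq:dec} and Lem.~\ref{lem:decode},
\begin{align*}
nR_1&\le\MI(X_1;Z_2|\bH)+\MI(X_1;Z_3|\bH)+\eta\\
&=\Ent(Z_2|\bH)-\Ent(S_{32}|\bH)\\
&\quad+\Ent(Z_3|\bH)-\Ent(S_{23}|\bH)+\eta.
\end{align*}
Since $\Ent(Z_2|\bH)=\Ent(Y_2|X_2,\bH)$, the bounds \eqref{eq:fano} and \eqref{eq:out} give
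\[
\Ent(Z_2|\bH)\le n\log P-nR_2+\cO(n).
\]
By \eqref{eq:inv} and \eqref{eq:dec}, $\Ent(S_{32}|\bH)\ge nR_3-\cO(n)$. The same two bounds hold with the indices 2 and 3 exchanged. Together they prove \eqref{eq:rates} for $i=1$, and the other cases follow by symmetry. Adding the three DoF inequalities gives $d_1+d_2+d_3\le6/5$.

The vertices of the stated region are the origin, the three unit vectors, and $(2/5,2/5,2/5)$. A unit vector is achieved by activating one link. For the last vertex, we use \eqref{eq:five} on successive groups of five slots, with each precoding vector scaled to unit norm. With Gaussian codebooks and a ZF receiver, each of the six symbols sees a fading channel whose gain is positive almost surely. By Fatou's lemma, it carries one DoF per five slots. Time sharing gives the rest of the region.
\end{IEEEproof}

\section{Illustrations}
\label{sec:ill}

Tab.~\ref{tab:dof} compares Th.~\ref{thm:lin} with the optimum under global CSI. With global CSI, each additional link adds $n_T/(n_T+1)$ DoF. With local CSI and $n_T\ge2$, links beyond the first $n_T$ add nothing.

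\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$K$&$n_T$&Global CSI \cite{CJ,GJ}&Local CSI, Th.~\ref{thm:lin}\\\hline
3&1&$3/2$&$6/5$\\
10&1&$5$&$6/5$\\
4&2&$8/3$&$2$\\
10&2&$20/3$&$2$\\
20&4&$16$&$4$\\\hline
\end{tabular}
\caption{Sum DoF of linear schemes}
\label{tab:dof}
\end{table}

The scheme \eqref{eq:five} shows that the count in Lem.~\ref{lem:count} is tight. Here we may take $S=\emptyset$. Every RX uses all five slots to cancel interference, so $N_t=3$. Each $\cZ_i$ has dimension three: two forms that come from single TXs, and one aligned sum. Both sides of \eqref{eq:count} equal nine.

The proof also explains why a single antenna is exceptional. In \eqref{eq:pass}, a TX whose own RX uses the slot is charged $(N-2)/n_T$ per form when $N\ge n_T+2$. ZF optimality requires the charge $(N-n_T)/n_T$, and the former is at least the latter exactly when $n_T\ge2$. For $n_T=1$, aligned interference makes up only part of the difference, and \eqref{eq:sixfifths} is tight for $N=3$ and $N=4$.

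\section{Conclusion}
\label{sec:concl}

We determined the sum DoF of linear precoding with instantaneous local CSI in the $K$-user MISO IC, for any number of links and any symbol extension. With two or more antennas per TX, ZF beamforming is optimal. With one antenna and at least three links, the optimum is $6/5$. In this class of schemes, the linear growth in $K$ that alignment offers depends on TXs knowing each other's channels. The search over decoding orders that makes the $K$-user SIC problem of \cite{Lindblom} hard can improve the rates at finite power, but it cannot raise the DoF above these values.

Th.~\ref{thm:lin} does not cover precoders that use exact channel values of other slots, power levels that scale with different exponents of $P$, or nonlinear codes. It also does not cover channels that stay exactly constant over several slots. Th.~\ref{thm:three} shows that the first three freedoms are useless for three single-antenna links in fast fading. Whether they are useless for all $K$ and $n_T$ remains open.

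\end{document}
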